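\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf k}\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}\newcommand{\ba}{\mathbf a}
\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\F}{\mathcal F}\newcommand{\G}{\mathcal G}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Coexistence of mixed parity and triplet pairing in a dipolar bilayer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tilted fermionic dipoles in two layers can pair across the layers with mixed parity, or within each layer in the triplet channel. We prove within BCS theory that these two superfluids have no common phase boundary. At every temperature, and for every coupling strength below the collapse threshold of the model, they are separated by a phase with both orders. For weak coupling, zero temperature and layer distances $k_F\lambda\le1$, we determine the ground state among all $2\times2$ pairing matrices. It is unique up to gauge, both transitions are continuous, and the boundaries are given by the two relative entropies of the angular gap profiles. We also show that the interlayer pairs keep their mixed parity in the new phase, and that no relative displacement of the layers removes the mixing.
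\end{abstract}
\maketitle

\section{Introduction}
Two pairing channels that compete for one Fermi surface may exclude each other or share it. Dipolar fermions in a bilayer pose this question in a clean form, since one interaction drives pairing both between the layers~\cite{Pikovski,Baranov} and, at large tilt, within them~\cite{BruunTaylor,Sieberer}. Bruun, Hainzl and Laux~\cite{BHL} found that the interlayer pairs of tilted dipoles have mixed parity. By comparing two eigenvalues numerically, they obtained a weak coupling phase diagram in which the interlayer and intralayer superfluids meet along a line. States with both orders were left out by assumption. Coexistence of the two kinds of pairing was later found numerically in other bilayers. The closest case is the Bose--Fermi mixture of Midtgaard, Wu and Bruun~\cite{Midtgaard}, who used an $s$-wave and chiral $p$-wave ansatz; see also the lattice models of Refs.~\cite{WuYanHuang,Gapless}. Mixed phases are also known for $s$- and $d$-wave superconductors~\cite{Musaelian} and for two-component dipolar gases in three dimensions~\cite{WuHirsch,Qi}.

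Here we remove the assumption from the model of Ref.~\cite{BHL}, and we find that the phase diagram changes. The entire line on which the two pure superfluids have equal free energy lies inside a third phase with both orders. This is proved without an ansatz for the gap and without a weak coupling expansion. We then solve the nonlinear problem at weak coupling for $k_F\lambda\le 1$, which gives the boundaries and the order parameters of the new phase. Finally, we extend the mixed parity result to all solutions of the matrix gap equation and to all choices of origin in the two layers.

\section{System}
Fermions of mass $m$ occupy two layers of thickness $l_0$ at distance $\lambda$, labelled by $\sigma=\uparrow,\downarrow$, with a common chemical potential $\mu=k_F^2/2m$. The dipoles lie in the $xz$-plane at the angle $\theta$ to the normal, and we write $c=\cos\theta$, $s=\sin\theta$. We measure momenta in units of $k_F$ and energies in units of $\mu$. For the dipole interaction $D^2(1-3\cos^2\theta_{rd})/r^3$, the coupling constant is then $g=mD^2k_F$. We put $\xi=k^2-1$ and
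\[
\int_\bk=\int\frac{d^2k}{\pi}=\int_{-1}^\infty d\xi\int_0^{2\pi}\frac{d\varphi}{2\pi},
\qquad(\psi,\chi)=\int_\bk\bar\psi\chi .
\]
The average over the Fermi circle $k=1$ is denoted by $\langle\cdot\rangle$.

\subsection{Effective 2D interaction}
The intralayer and interlayer interactions of Ref.~\cite{BHL} are $gV_\parallel$ and $gV_\perp$, where
\begin{equation}\label{V}
V_\parallel(\bq)=-F(q)(c^2-s^2\cos^2\phi),\qquad
V_\perp(\bq)=-(c+is\cos\phi)^2qe^{-\lambda q}.
\end{equation}
Here $\phi$ is the azimuthal angle and
\begin{equation}\label{Fq}
F(q)=qe^{l_0^2q^2/2}\operatorname{erfc}\frac{l_0q}{\sqrt2}
=\frac1\pi\int_{-\infty}^\infty e^{-l_0^2\tau^2/2}\frac{q^2}{q^2+\tau^2}\,d\tau .
\end{equation}
Thus $V_{\sigma\sigma}=V_\parallel$ and $V_{\uparrow\downarrow}(\bq)=V_{\downarrow\uparrow}(-\bq)=V_\perp(\bq)$. The formula for $V_\perp$ is derived for $l_0\ll\lambda$, and we take it as the definition of the model for all $\lambda>0$.

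The interactions act as $V\psi(\bk)=\int_{\bk'}V(\bk-\bk')\psi(\bk')$. On the position space function $\check\psi(\br)\propto\int_\bk e^{-i\bk\cdot\br}\psi$, they act by multiplication with
\begin{equation}\label{W}
W_\perp=2\,\frac{r^2+\lambda^2-3(sx+c\lambda)^2}{(r^2+\lambda^2)^{5/2}},\qquad
W_\parallel=\frac{\sqrt{2/\pi}}{l_0}(c^2\nabla^2-s^2\partial_x^2)
\Big[e^{r^2/4l_0^2}\mathrm K_0\Big(\frac{r^2}{4l_0^2}\Big)\Big],
\end{equation}
where $\mathrm K_0$ is the modified Bessel function. Since $W_\parallel$ acts on odd functions only, its contact term drops out.

The potential $W_\perp$ is square integrable. Up to a square integrable remainder, $gW_\parallel$ equals $-2\kappa\cos(2\phi)/r^2$, with $\phi$ now the angle of $\br$. We assume throughout that
\begin{equation}\label{stable}
\kappa=\sqrt{2/\pi}\;gs^2/l_0<\kappa_c ,
\end{equation}
where $\kappa_c\in[1,2]$ is the largest $\kappa$ with $-\partial_\phi^2-\kappa\cos2\phi\ge0$ on odd harmonics. For $\kappa>\kappa_c$ the free energy is unbounded below (App.~\ref{Existence}).

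\section{Pairing}
As in Ref.~\cite{BHL}, we use translation invariant BCS theory without direct and exchange terms. We allow for any $2\times2$ matrix $\alpha_{\sigma\sigma'}(\bk)$ of anomalous averages with $\alpha(-\bk)=-\alpha(\bk)^T$ and $(1+k)\alpha\in L^2$.

The normal averages can be eliminated by a Legendre transform, as Lemm and Roos do for scalar pairing~\cite{LemmRoos}. The minimum of the kinetic and entropic terms at fixed $\alpha$ is convex in $\alpha$. Its transform with respect to $\operatorname{Re}\tr\Delta^\dagger\alpha$ is the Bogoliubov--de Gennes free energy, which depends only on the singular values of $\Delta$. The free energy relative to the normal state is therefore
\begin{gather}
\F(\alpha)=\int_\bk\tr h(\alpha\alpha^\dagger)
+\frac g2\sum_{\sigma\sigma'}(\alpha_{\sigma\sigma'},V_{\sigma\sigma'}\alpha_{\sigma\sigma'}),\label{F}\\
h(y)=\sup_{\Delta\ge0}\Big[\Delta\sqrt y-T\ln\frac{\cosh(E/2T)}{\cosh(\xi/2T)}\Big],
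\qquad E=\sqrt{\xi^2+\Delta^2}.\nonumber
\end{gather}
Here $h=\infty$ for $y>1/4$. At $T=0$, we have $h=\frac12|\xi|(1-\sqrt{1-4y})$.

The supremum is attained when $\sqrt y=\Delta/2K$ with $K=E\coth(E/2T)$, and then $h'(y)=K$. Both $y$ and $K$ increase with $\Delta$, so \emph{$h$ is strictly convex in $y$} for $\xi\ne0$. From $E\le K\le E+2T$ we also get
\begin{equation}\label{hbound}
|\xi|\le h'(y)\le\frac{|\xi|+2T}{1-2\sqrt y}.
\end{equation}
We show in App.~\ref{Existence} that all minima used below are attained, and that the minimizers obey the gap equation
\begin{equation}\label{gap}
\Delta\equiv2h'(\alpha\alpha^\dagger)\alpha,\qquad
\Delta_{\sigma\sigma'}=-gV_{\sigma\sigma'}\alpha_{\sigma\sigma'} .
\end{equation}
The states of interest are described by the functional
\begin{equation}\label{G}
\G(p,\beta)=2\int_\bk h(|p|^2+|\beta|^2)+g(p,V_\parallel p)+g(\beta,V_\perp\beta),
\qquad p\text{ odd}.
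\end{equation}

\subsection{Interlayer pairing}
If the diagonal of $\alpha$ vanishes, then $\F=\G(0,\beta)$ with $\beta=\alpha_{\uparrow\downarrow}$. We call the minimum $\F_\perp(\lambda)$. The function $e^{-\epsilon q}$ is the Fourier transform of the probability density $\rho_\epsilon(\ba)=\epsilon/[2\pi(a^2+\epsilon^2)^{3/2}]$. Increasing the layer distance thus amounts to an average over displacements,
\begin{equation}\label{Poisson}
\G_{\lambda+\epsilon}(0,\beta)=\int d^2a\,\rho_\epsilon(\ba)\,\G_\lambda(0,e^{i\bk\cdot\ba}\beta).
\end{equation}
The last factor is at least $\F_\perp(\lambda)$, and it has a nonnegative limit as $a\to\infty$. Hence $\F_\perp$ increases strictly wherever it is negative.

It is continuous, and it tends to $0$ as $\lambda\to\infty$ because $\sup|W_\perp|\to0$. As $\lambda\to0$ it tends to $-\infty$. Indeed, $W_\perp$ has an attractive region, so a suitable trial function $\beta(\lambda\bk)$ gains interaction energy of order $\lambda^{-5}$ at a cost $O(\lambda^{-4})$.

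\subsection{Intralayer pairing}
If $\alpha$ is diagonal, then $\F=\frac12\sum_\sigma\G(\alpha_{\sigma\sigma},0)$. The minimum $\F_\parallel=\min_p\G(p,0)$ is independent of $\lambda$, and it is negative when a single layer is superfluid. In that case there is exactly one distance $\lambda_*$ with $\F_\perp(\lambda_*)=\F_\parallel$. If only pure states are admitted, $\lambda_*$ is the phase boundary.

\subsection{Simultaneous pairing}
We call $\beta$ \emph{time-reversal even} if $\beta(-\bk)=\bar\beta(\bk)$, that is, if $\check\beta$ is real. For such a $\beta$ and any odd $p$, the matrix
\begin{equation}\label{unitary}
\alpha=\begin{pmatrix}p&\beta\\-\bar\beta&\bar p\end{pmatrix}
\end{equation}
respects Fermi statistics. It is a unitary state in the sense of Balian and Werthamer~\cite{BW}, with $\alpha\alpha^\dagger=(|p|^2+|\beta|^2)\openone$. Therefore $\F(\alpha)=\G(p,\beta)$.

\subsection{Eigenvalue analysis}\label{Eigen}
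Weak coupling BCS theory is governed by an operator on the Fermi surface~\cite{FHNS,HS}. For $j=\parallel,\perp$, let $M_j$ have the kernel $-V_j(\bk-\bk')$ on the Fermi circle with the measure $d\varphi/2\pi$. We restrict $M_\parallel$ to odd functions. Let $\Lambda_j$ be the top of the spectrum of $M_j$. The eigenvalues computed in Ref.~\cite{BHL} are $-\pi D^2k_F\Lambda_j$. In App.~\ref{Spectrum} we prove the following for $0<\theta<\pi/2$ and $0<\lambda\le1$.
\begin{enumerate}
\item[(E1)] $\Lambda_\perp$ is a positive simple eigenvalue, and its eigenfunction $u$ has no zeros.
\item[(E2)] If $\Lambda_\parallel\ge\Lambda_\perp$, then $\Lambda_\parallel$ is simple. Its real eigenfunction $f$ vanishes only at $\varphi=\pm\pi/2$, and these zeros are simple.
\end{enumerate}
We also show there that for each such $\lambda$ the two eigenvalues cross at some tilt, provided the layers are thin enough.

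We normalize the profiles $P=f^2$ and $Q=|u|^2$ by $\langle P\rangle=\langle Q\rangle=1$, and we write
\[
S(P|Q)=\langle P\ln(P/Q)\rangle
\]
for the relative entropy. By (E1) and (E2), $S(P|Q)$ and $S(Q|P)$ are finite and strictly positive.

\section{Phase diagram}
\subsection{Arbitrary coupling and temperature}\label{Any}
Our first result rules out a direct transition.

\emph{Let $T\ge0$, let Eq.~\eqref{stable} hold, and let $\F_\parallel<0$. Then
\begin{equation}\label{main}
\min\F<\min(\F_\parallel,\F_\perp)
\end{equation}
for all $\lambda$ in an open interval around $\lambda_*$. In this interval, every equilibrium state has both intralayer and interlayer pairing.}

To prove this, take $\lambda\le\lambda_*$, and let $p_0$ and $\beta_0$ be minimizers of the two pure problems. Put $y=|p_0|^2$, $y'=|\beta_0|^2$ and $K=h'(y)$. The gap equation reads $(2K+gV_\parallel)p_0=0$, so that
\begin{equation}\label{tangent}
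0\ge\F_\perp-\F_\parallel
=2\int_\bk\big[h(y')-h(y)-h'(y)(y'-y)\big]+(\beta_0,[2K+gV_\perp]\beta_0).
\end{equation}
All terms are finite, because $Ky'\le h(y')-h(y)+Ky$. This comparison is a form of the relative entropy argument of Ref.~\cite{DGHL}. Convexity in the squared amplitude has also been used to prove uniqueness in Eliashberg theory~\cite{Rens}.

The integral in Eq.~\eqref{tangent} is strictly positive unless $y=y'$ almost everywhere. We exclude this case by comparing the two states at large momenta.

The interlayer gap $\Delta_\perp=-gV_\perp\beta_0$ is bounded, and $|\beta_0|\le\min(1/2,|\Delta_\perp|/2|\xi|)$. With the weight $w=\exp[\frac\lambda2\min(k,n)]$, the decay of $V_\perp$ gives, for any $R>1$,
\[
\|w\Delta_\perp\|_\infty\le C\|w\beta_0\|_\infty
\le Ce^{\lambda R/2}+\frac C{R^2-1}\|w\Delta_\perp\|_\infty ,
\]
where $C$ is independent of $n$ and $R$. We choose $R$ large and let $n\to\infty$. This shows that $\Delta_\perp$ and $\beta_0$ decay exponentially.

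Suppose now that $y=y'$. Then $|p_0|=|\beta_0|$, and $\Delta_\parallel=2Kp_0$ has the same modulus as $\Delta_\perp$. Thus $\check p_0$ and $\check\Delta_\parallel$ are real analytic in the whole plane, and $\check\Delta_\parallel=-gW_\parallel\check p_0$ for $\br\ne0$. By Eq.~\eqref{W}, we have $W_\parallel=A\ln r+B/r^4$ with entire functions $A$ and $B$, where
\[
A\propto(c^2\nabla^2-s^2\partial_x^2)\big[e^{r^2/4l_0^2}\mathrm I_0(r^2/4l_0^2)\big]\not\equiv0 .
\]
Along a ray on which $A\check p_0\not\equiv0$, the function $\ln r$ would then be meromorphic at $r=0$, which is impossible.

It follows that $(\beta_0,[2K+gV_\perp]\beta_0)<0$. Write $\beta_0=\beta_1+i\beta_2$ with $\beta_1,\beta_2$ time-reversal even. Since $K$ is even and $W_\perp$ is real, the form is the sum of its values on $\beta_1$ and $\beta_2$, and one of these is negative. It remains negative when that function is restricted to the set where $k\le n$ and $y\le1/4-1/n$, for large $n$. Call the restricted function $\beta$. The state \eqref{unitary} built from $p_0$ and $\epsilon\beta$ has the free energy
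\[
\G(p_0,\epsilon\beta)=\F_\parallel+\epsilon^2(\beta,[2K+gV_\perp]\beta)+o(\epsilon^2)<\F_\parallel
\]
for small $\epsilon$. At $\lambda=\lambda_*$ this is Eq.~\eqref{main}. The inequality persists nearby by continuity, which completes the proof.

\subsection{Weak coupling}\label{Weak}
Our second result describes the new phase. Let $T=0$ and fix $l_0$. We measure the distance from the line $\lambda=\lambda_*$ by
\[
\zeta=\ln(\F_\perp/\F_\parallel).
\]
For $0\le t\le1$, we define
\begin{equation}\label{Z}
R_t=(1-t)P+tQ,\qquad Z(t)=S(P|R_t)-S(Q|R_t).
\end{equation}
Since $Z'(t)=\langle(P-Q)^2/R_t\rangle>0$, the function $Z$ increases from $-S(Q|P)$ to $S(P|Q)$.

\emph{Let $g\to0$, while $(\theta,\lambda)$ tends to a point with $0<\theta<\pi/2$ and $0<\lambda\le1$. Evaluate $\Lambda_j$, $P$ and $Q$ at that point. For small $g$, the following holds.}
\begin{enumerate}
\item[(a)] \emph{The minimizer of $\F$ is unique up to the gauge phases of the two layers. It has the form \eqref{unitary} with real $p$.}
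\item[(b)] \emph{If $\Lambda_\parallel\ne\Lambda_\perp$, only the channel with the larger eigenvalue is paired.}
\item[(c)] \emph{Let $\Lambda_\parallel=\Lambda_\perp$ and $\zeta\to\zeta_0\in[-\infty,\infty]$. Then $\beta\equiv0$ if $\zeta_0<-S(Q|P)$, and $p\equiv0$ if $\zeta_0>S(P|Q)$. Both orders are present if}
\begin{equation}\label{window}
-S(Q|P)<\zeta_0<S(P|Q).
\end{equation}
\emph{In that case, let $t$ solve $Z(t)=\zeta_0$. Then, uniformly on the Fermi circle,}
\begin{equation}\label{profiles}
\frac{|\Delta_{\sigma\sigma}|^2}{2|\min\F|}\to(1-t)P,\qquad
\frac{|\Delta_{\uparrow\downarrow}|^2}{2|\min\F|}\to tQ,\qquad
\frac{\min\F}{\F_\parallel}\to e^{S(P|R_t)} .
\end{equation}
\end{enumerate}
The proof is given in App.~\ref{Limit}. Part (b) justifies the eigenvalue criterion of Ref.~\cite{BHL} away from the crossing. Part (c) replaces the crossing by two transitions. At a fixed tilt, with a crossing $\Lambda_\parallel=\Lambda_\perp=\Lambda$ at some $\lambda\le1$, they occur at
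\begin{equation}\label{edges}
\lambda_-=\lambda_*-\frac{g\Lambda^2S(P|Q)}{2|\partial_\lambda\Lambda_\perp|}+o(g),\qquad
\lambda_+=\lambda_*+\frac{g\Lambda^2S(Q|P)}{2|\partial_\lambda\Lambda_\perp|}+o(g).
\end{equation}
The width is thus linear in $g$, although the gaps are exponentially small. At $\lambda_*$, the condensation energy exceeds that of either pure state by a factor that stays above one as $g\to0$. As an illustration of the scale, the model profiles $P=2\cos^2\varphi$ and $Q=1$ turn Eq.~\eqref{window} into $1/2<\F_\perp/\F_\parallel<e/2$.

Both transitions are continuous at small fixed $g$. Indeed, weak limits of minimizers are minimizers (App.~\ref{Existence}), so by (a) the gaps depend continuously on $\lambda$.

In the limit \eqref{profiles}, the two onsets differ. Since $Q>0$, the slope $Z'(1)$ is finite, and the intralayer gap grows as $(\lambda-\lambda_-)^{1/2}$. At the other edge, the double zeros of $P$ give $Z'(t)\propto t^{-1/2}$ for small $t$. The interlayer gap, which is proportional to $\sqrt t$, therefore grows \emph{linearly} in $\lambda_+-\lambda$. It fills the nodes of the intralayer gap, so that the coexistence phase is fully gapped.

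\section{Symmetry of the interlayer pairing}
The singlet and triplet parts of $\alpha_{\uparrow\downarrow}$ are its even and odd parts. They depend on the choice of origin, since displacing one layer by $\ba$ multiplies $\alpha_{\uparrow\downarrow}$ by $e^{i\bk\cdot\ba}$. A displaced $s$-wave pair would therefore also appear to have mixed parity. The mixing found in Ref.~\cite{BHL} is never of this kind, and it survives the presence of intralayer pairs.

\emph{Let $0<\theta<\pi/2$, and let $\alpha$ solve Eq.~\eqref{gap} with $\alpha_{\uparrow\downarrow}\not\equiv0$, at any $g$, $T$ and $\lambda$. Then there is no $\ba$ for which $\beta'=e^{i\bk\cdot\ba}\alpha_{\uparrow\downarrow}$ is even or odd.}

To see this, put $\alpha'=U\alpha U^\dagger$ and $\Delta'=U\Delta U^\dagger$ with $U=\operatorname{diag}(e^{i\bk\cdot\ba},1)$. The map $\alpha\mapsto2h'(\alpha\alpha^\dagger)\alpha$ commutes with transposition and with multiplication by unitary matrices from either side. If $\beta'$ is odd, then $\alpha'$ is a symmetric matrix, and so is $\Delta'$. If $\beta'$ is even, the same holds for $\sigma_z\alpha'$ and $\sigma_z\Delta'$. In both cases $\Delta'_{\uparrow\downarrow}$ has the parity of $\beta'$, and the gap equation gives
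\[
[W_\perp(\br-\ba)-W_\perp(-\br-\ba)]\,\check\beta'(\br)=0 .
\]
The bracket is real analytic and vanishes on a set of positive measure, so it vanishes everywhere. Then $e^{i\bq\cdot\ba}V_\perp(\bq)$ is real. But its phase tends to $\pi+2\theta$ as $\bq\to0$ along the positive $x$-axis, which is a contradiction.

\section{Discussion}
Coexistence follows from two facts. The two gaps can add in quadrature, as in Eq.~\eqref{unitary}, and they cannot have the same momentum profile. Each channel then gains energy where the other is weak.

Our statements concern the translation invariant mean-field model at fixed chemical potential. Hartree--Fock and induced interactions~\cite{Baranov,Sieberer} change the prefactors of the gaps, and we expect them to shift $\lambda_*$ at order $g$. We have not treated these effects, nor density waves or phase fluctuations.

The result of Sec.~\ref{Any} holds for all layer distances. The restriction $\lambda\le1$ in Sec.~\ref{Weak} is used only for (E1) and (E2). The formulas remain valid at any larger distance where these two properties hold, but we have not proved them there.

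\section{Conclusions}
We proved that the mixed parity and triplet superfluids of a dipolar bilayer are separated by a phase with both orders, at any temperature and any coupling below collapse. At weak coupling and $k_F\lambda\le1$, we found the unique ground state and expressed the two phase boundaries through relative entropies of the Fermi circle eigenfunctions. In the intermediate phase, interlayer pairs of mixed parity remove the nodes of the triplet superfluid.

\appendix
\section{Existence of minimizers}\label{Existence}
We use the direct method, as in Ref.~\cite{HHSS}. Write $\F$ as $\int_\bk\tr[h(\alpha\alpha^\dagger)-|\xi|\alpha\alpha^\dagger]$ plus one half of the forms $2|\xi|+gV_j$ evaluated on the entries of $\alpha$. The first integrand is a sum of nonnegative, increasing, convex functions of the singular values. This term is therefore convex and weakly lower semicontinuous.

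Let $\Pi$ project on $k>R$. Square integrable potentials give compact forms on the Sobolev space $H^1$. By Eq.~\eqref{stable}, we then have $\Pi(2|\xi|+gV_j)\Pi\ge\epsilon k^2\Pi$ for some $\epsilon>0$ and large $R$. On odd functions, $r^{-1}$ is bounded from $H^1$ to $L^2$ by Hardy's inequality, and $r^{-1}(1-\Pi)$ is compact. The potential terms containing $1-\Pi$ are thus compact forms.

Since $|\alpha_{\sigma\sigma'}|\le1/2$ bounds the part with $k<R$, the functional is coercive and weakly lower semicontinuous. It therefore has a minimizer. The same argument applies to the pure problems, and to $\G$ with any finite number of components. The bounds are locally uniform in $\lambda$, and $W_\perp$ is continuous in $\lambda$ in the supremum norm. Hence the minima are continuous, and weak limits of minimizers are minimizers.

A minimizer of a convex term plus a quadratic form also minimizes the convex term plus the linearized form. The latter problem is pointwise in $\bk$, and its solution is Eq.~\eqref{gap}, with $\alpha\alpha^\dagger<1/4$ almost everywhere.

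If $\kappa>\kappa_c$, then $-\nabla^2-\kappa\cos(2\phi)/r^2$ is negative on some odd test function $\check p$. By Eq.~\eqref{hbound}, the state $\epsilon p(\bk/R)$ with small fixed $\epsilon$ has a free energy of order $-R^4$ as $R\to\infty$.

\section{The operators on the Fermi circle}\label{Spectrum}
\subsection{Matrix elements}
Let $\omega=\pi/2-\varphi$. For two points $\omega=\Omega+x$ and $\omega'=\Omega-x$ with $0<x<\pi$, we have $q=2\sin x$ and $\cos\phi=\cos\Omega$. Put $z=2\lambda\le2$ and $\gamma=c^2-s^2/2$. The kernel of $M_\perp$ is
\[
\big(\gamma+2ics\cos\Omega-\tfrac12s^2\cos2\Omega\big)\,2\sin x\,e^{-z\sin x}.
\]
Define $G_j(z)=\int_0^\pi e^{-z\sin x}\cos jx\,dx$ for even $j$, and the same integral with $\sin jx$ for odd $j$. Let
\[
b_0=G_1,\qquad b_j=\tfrac12(G_{j-1}-G_{j+1})=(-1)^jG_j'\quad(j\ge1).
\]
We use the basis $e^{in\omega}$ for $n\ge0$ and $(-1)^ne^{in\omega}$ for $n<0$. The nonzero entries of $N=\frac\pi2M_\perp$ are
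\begin{equation}\label{N}
N_{00}=\gamma b_0,\qquad N_{nn}=-\gamma b_{2|n|}\ (n\ne0),\qquad
N_{nn'}=\begin{cases}cs\,b_{|n+n'|},&|n-n'|=1,\\ \frac14s^2b_{|n+n'|},&|n-n'|=2.\end{cases}
\end{equation}

\subsection{Positivity of the coefficients}
Let $\mathcal L_j=-(z\partial_z)^2+z^2+j^2$. Integration by parts gives
\begin{equation}\label{rec}
\begin{aligned}
\mathcal L_jG_j&=2j,&jG_j+\lambda(G_{j-1}+G_{j+1})&=2&&(j\text{ odd}),\\
\mathcal L_jG_j&=2z,&jG_j-\lambda(G_{j-1}+G_{j+1})&=0&&(j\ge2\text{ even}).
\end{aligned}
\end{equation}
If a function $y(z)$ is bounded below and $\mathcal L_jy>0$ for all $z>0$, then $y>0$. Indeed, $y$ is strictly concave in $\ln z$ wherever $y\le0$, and such a point would make $y$ unbounded below. Comparison with multiples of $1$ and $z$ gives $0<G_j\le2/j$ for odd $j$, and $0<G_j\le2z/(j^2-1)$ for even $j\ge2$.

Differentiating, we find $\mathcal L_j(zb_j)=2z^2G_j$ for odd $j$, and $\mathcal L_j(zb_j)=2z-2z^2G_j$ for even $j\ge2$. Comparison with multiples of $z^2$ and $z$ yields $b_j>0$ for odd $j$, and
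\begin{equation}\label{bupper}
b_j\le\frac8{j(j^2-4)}\quad(j\ge3\text{ odd}),\qquad
b_j\le\frac2{j^2-1}\quad(j\ge2\text{ even}).
\end{equation}

Next, $e^{z/\sqrt2}b_2=\int_0^\pi\sin x\,(2\sin^2x-1)e^{-z(\sin x-1/\sqrt2)}dx$ decreases with $z$. Expanding the exponential at $z=2$ gives
\[
\frac{b_2(2)}2=\frac13-\frac\pi4+\frac45-\frac\pi6+\frac{16}{63}-\frac\pi{32}+\frac{64}{2025}-\frac\pi{360}+\dots>0.003,
\]
since the remaining terms alternate and decrease. Thus $b_2=G_2'>0$ for $z\le2$.

At $z=2$, Eq.~\eqref{rec} gives $G_2=G_1-b_2<G_1<G_0$ and $G_0+G_1+G_2=2$. Jensen's inequality gives $G_1(2)\ge2e^{-\pi/2}$. As $G_2$ increases and $G_1$ decreases for $z\le2$, we obtain
\begin{equation}\label{G2}
G_2<\min(\tfrac23,b_0),\qquad b_0>\tfrac25 .
\end{equation}
For even $j\ge4$, Eq.~\eqref{rec} implies $2(j^2-1)b_j\ge4-(j+1)G_{j-2}-2G_j$. This is at least $4-\frac{10}3-\frac8{15}>0$ for $j=4$, and at least $4-\frac{28}{15}-\frac8{35}>0$ for $j\ge6$.

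All $b_j$ are therefore positive. Let $\nu=\frac\pi2\Lambda_\perp$. The trial vector with the entries $c$ at $n=0$ and $s/\sqrt2$ at $n=\pm1$ gives
\begin{equation}\label{lower}
\nu-\tfrac12s^2b_2\ge b_0(c^4+\tfrac14s^4)+c^2s^2(2\sqrt2\,b_1-\tfrac12b_0-\tfrac32b_2)
\ge b_0(\tfrac12c^2+\tfrac14s^2).
\end{equation}
Here we used $b_2\le2b_1-b_0$ and $b_1\le b_0$, which make the coefficient of $c^2s^2$ at least $\frac34b_0$. In particular $\nu>1/10$.

By the Perron--Frobenius theorem, $\nu$ is simple, with an eigenvector $v_n=v_{-n}>0$. By Eq.~\eqref{bupper}, $v_n$ decays faster than any power. The eigenfunction is
\[
u=v_0+2\sum_{n=2,4,\dots}v_n\cos n\omega+2i\sum_{n=1,3,\dots}v_n\sin n\omega .
\]

\subsection{Absence of zeros}
Put $X=\sum_{n=2,4,\dots}v_n$ and $Y=\frac13\sum_{n=3,5,\dots}nv_n$. Suppose that $u(\omega)=0$. Then $\sin\omega\ne0$, and the real part gives $v_0\le2X$.

For odd $n\ge3$, we have $\sin n\omega/\sin\omega\ge-n/3$. For $n=3$ and $5$ the minima are $-1$ and $-5/4$, and for $n\ge7$ the claim follows from $n\sin(\pi/n)\ge3$. The imaginary part of $u$ thus gives $v_1\le Y$.

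We now sum the rows $n=2,4,\dots$ of $Nv=\nu v$, and separately the rows $n=3,5,\dots$ with the weights $n/3$. Using $-\gamma\le s^2/2$, Eq.~\eqref{bupper} and the bounds on $v_0$ and $v_1$, we obtain
\begin{align}
\nu X&\le s^2\big(\tfrac12b_2+\tfrac1{15}+\tfrac1{70}\big)X+cs\,(b_3+b_5+\dots)\,Y,\nonumber\\
\nu Y&\le s^2\big(\tfrac1{30}+\tfrac1{35}+\tfrac5{378}\big)Y+\tfrac8{105}\,cs\,X.\label{Yineq}
\end{align}
The largest column bounds are those of $v_2$ and $v_3$. The telescoping sum is $b_3+b_5+\dots=G_2/2<b_0/2$.

Let $\nu'=\nu-\frac12s^2b_2-\frac{17}{210}s^2$. The two inequalities give $\nu'X\le\frac12cs\,b_0Y$ and $\nu'Y\le\frac8{105}cs\,X$, so that $\nu'\le cs\sqrt{4b_0/105}$. However, Eqs.~\eqref{G2} and \eqref{lower} give
\[
\nu'>\tfrac12b_0c^2+\tfrac2{105}s^2\ge cs\sqrt{4b_0/105}.
\]
This contradiction proves (E1).

\subsection{The intralayer operator and the crossing}
The matrix of $\frac\pi2M_\parallel$ is the odd-$n$ block of Eq.~\eqref{N}, with $qe^{-\lambda q}$ replaced by $F(q)$ in the integrals for $b_j$. In Eq.~\eqref{Fq}, the fraction is $1-\tau^2/(\tau^2+2-2\cos2x)$, and the subtracted term has positive coefficients in $\cos jx$ for all even $j$. Hence $b_0>0$ and $0<b_j\le2/(j^2-1)$ for even $j\ge2$, where the upper bound is the value at $l_0=0$.

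A positive top eigenvalue is thus simple, with $f\propto\sum_{n=1,3,\dots}v_n\sin n\omega$ and $v_n>0$. The zeros at $\omega=0,\pi$ are simple. Any other zero would give the second line of Eq.~\eqref{Yineq} with $X=0$, and so $\frac\pi2\Lambda_\parallel\le\frac{17}{210}<\frac\pi2\Lambda_\perp$. This proves (E2).

The average \eqref{Poisson} also holds for $M_\perp$. Let $u_\ba=e^{i\bk\cdot\ba}u$. Then $\langle\bar u_\ba M_\perp u_\ba\rangle$ is at most $\Lambda_\perp$, and it tends to $0$ as $a\to\infty$. First order perturbation theory and Fatou's lemma give
\[
-\partial_\lambda\Lambda_\perp\ge\int\frac{d^2a}{2\pi a^3}\big[\Lambda_\perp-\langle\bar u_\ba M_\perp u_\ba\rangle\big]>0 .
\]
At $\theta=0$, we have $\Lambda_\parallel=0<\Lambda_\perp$. At $\theta=\pi/2$ and $\lambda=l_0=0$, the two kernels agree. The odd block of $N$ then has an eigenvalue of at least $5/6$, while the row sums of the even block are below $1/4$, so $\Lambda_\perp=\Lambda_\parallel$. For $\lambda>0$ the average strictly lowers $\Lambda_\perp$. Hence $\Lambda_\perp<\Lambda_\parallel$ at $\theta=\pi/2$ if $l_0$ is small, and the eigenvalues cross at an intermediate tilt.

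\section{The weak coupling limit}\label{Limit}
We work in the setting of Sec.~\ref{Weak} and pass to subsequences when needed. Constants $C$ are independent of $g$.

Given $\alpha$, write $\alpha_{\uparrow\downarrow}=\beta_1+i\beta_2$ with time-reversal even $\beta_1,\beta_2$. Let $\mathbf p$ consist of the real and imaginary parts of the two functions $\alpha_{\sigma\sigma}/\sqrt2$. Then $\frac12\tr\alpha\alpha^\dagger=|\mathbf p|^2+|\boldsymbol\beta|^2$, and convexity gives
\begin{equation}\label{relax}
\F(\alpha)\ge\G(\mathbf p,\boldsymbol\beta),
\end{equation}
with equality only if $\alpha\alpha^\dagger\propto\openone$. The interaction terms in $\G$ are summed over components.

Let $\boldsymbol\psi=(\mathbf p,\boldsymbol\beta)$ minimize this six-component functional. Its gap equation is $\bD=2E\boldsymbol\psi=-gV\boldsymbol\psi$, with $E=(\xi^2+|\bD|^2)^{1/2}$. Inserting it in $\G$ gives
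\begin{equation}\label{energy}
\min\G=-\int_\bk\frac{(E-|\xi|)^2}{2E}.
\end{equation}
We put $\Lambda=\max(\Lambda_\parallel,\Lambda_\perp)$. Steps 1--4 below also apply to $\G$ restricted to one channel with $\Lambda_j=\Lambda$.

\subsection{Zero modes}
Let $(2E+gV_j)\psi=0$, where $(1+k)\psi\in L^2$ and $\psi$ is odd if $j=\parallel$. Put $\Phi=2E\psi$. By Eqs.~\eqref{V} and \eqref{Fq}, $V_j$ is bounded and $|\nabla V_j|\le C/(1+q)$. For $j=\parallel$ we may antisymmetrize the kernel. Both kernels are then bounded by $C\min\{\frac{1+k}{1+k'},\frac{1+k'}{1+k}\}$. It follows that
\[
\int_{k>2}|\psi|(1+k)^{-\epsilon}\le Cg\int_\bk|\psi|(1+k)^{-\epsilon}<\infty
\]
uniformly for $0<\epsilon\le1/2$. For small $g$, we absorb the tail on the left and let $\epsilon\to0$. Thus $\psi$ is integrable and $\int_{k>2}|\psi|\le Cg\|\psi\|_1$.

With $\eta=g\|\psi\|_1$, we have $|\Phi|+|\nabla\Phi|\le C\eta$. For $k<2$, we replace $\Phi$ and the kernel by their values on the Fermi circle. The error in their product is $O(\eta|\xi|)$, and $|\xi|\le E$. On the circle this gives
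\begin{equation}\label{circle}
\Phi=gM_j(L\Phi)+O(g\eta),\qquad\eta\le Cg\langle L|\Phi|\rangle,\qquad
L(\varphi)=\int_{k<2}\frac{d\xi}{2E}.
\end{equation}

\subsection{Size and shape of the gap}
We apply Step 1 to $\boldsymbol\psi$, for which $\eta\le Cg$ because $|\boldsymbol\psi|\le1/2$. Replacing $\bD$ by its value on the circle changes $E$ by a factor $1+O(\eta)$. Hence
\begin{equation}\label{L}
L=[1+O(\eta)]\,[\ln(1/|\bD|)+O(1)].
\end{equation}
If $\delta$ is the maximum of $|\bD|$ on the circle, then $\delta/C\le\eta\le Cg\delta\ln(1/\delta)$.

Take a normalized top eigenfunction $w$, and the trial function $\epsilon w(\varphi)/2|\xi|$ on $2\epsilon\max|w|<|\xi|<1/2$. By Eq.~\eqref{hbound}, its energy is $\epsilon^2\ell\,[1-g\Lambda\ell+o(1)]$, where $\ell=\ln(1/\epsilon)$ is of order $1/g$. Choose $g\Lambda\ell$ to be any fixed number larger than one. Then $\epsilon^2\le|\min\G|\le C\eta^2$, where the last bound follows from Eq.~\eqref{energy}. Consequently $\limsup g\ln(1/\delta)\le1/\Lambda$, and $\eta\le C\delta$.

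The functions $\bD/\delta$ are thus uniformly Lipschitz. Along a subsequence they converge on the circle to some $\mathbf w\ne0$, and $g\ln(1/\delta)\to\tau\le1/\Lambda$. Since $x\ln x$ is bounded on $[0,1]$, Eqs.~\eqref{circle} and \eqref{L} give $w_i=\tau M_jw_i$ for each component. Therefore $\tau=1/\Lambda$, and each nonzero component is a top eigenfunction of a channel with $\Lambda_j=\Lambda$.

Put $n=\langle|\bD|^2\rangle$. For some $t\in[0,1]$, we have
\begin{equation}\label{shape}
|\bD|^2/n\to R_t,\qquad\min\G=-\tfrac12n[1+o(1)],\qquad g\ln n\to-2/\Lambda .
\end{equation}
The energy formula follows from Eq.~\eqref{energy} by scaling $\xi$ with $\delta$ and dominated convergence.

\subsection{Convergence of the logarithm}
We claim that $\ln(|\bD|^2/n)\to\ln R_t$ in $L^1$ of the circle. For $t>0$ this follows from (E1). For $t=0$ we must control the two nodes of $f$.

The calculation leading to Eq.~\eqref{circle} shows that the measures $g\boldsymbol\psi\,d^2k/\pi\delta$ converge weakly to $\mathbf w\,d\varphi/2\pi\Lambda$. Their total variation is bounded. In a disc of radius $r$ centred on the circle, it is at most $Cr+O(g)$. As $\nabla V_j$ is bounded, and continuous away from $\bq=0$, the gradient $\nabla\bD/\delta$ converges uniformly on the circle.

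By (E2), one real component of $\bD/\delta$ then has a slope bounded away from zero in fixed neighbourhoods of the nodes. The logarithms are therefore bounded in $L^2$, and the claim follows. In particular, $gL\to1/\Lambda$ in $L^1$.

\subsection{Uniqueness}
Consider any nonzero zero mode. By Eq.~\eqref{circle}, $\Phi$ does not vanish identically on the circle, so we can normalize it by $\max|\Phi|=1$ there. Step 3 gives $\eta\le C$, and every limit obeys $M_j\Phi=\Lambda\Phi$.

For small $g$, there is thus no zero mode if $\Lambda_j<\Lambda$. If $\Lambda_j=\Lambda$, the zero modes span at most one dimension, since otherwise one of them could be chosen orthogonal to the top eigenfunction.

A rotation of components now brings the minimizer to the form $\mathbf p=(p,0,0,0)$, $\boldsymbol\beta=(\beta,0)$. It is realized by the matrix \eqref{unitary}, so $\min\F=\min\G$. Varying the empty components, with the cutoff used in Sec.~\ref{Any}, gives
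\begin{equation}\label{pos}
2E+gV_\parallel\ge0\ \text{ on odd functions},\qquad2E+gV_\perp\ge0 .
\end{equation}
For a problem restricted to one channel, only the inequality for that channel is obtained.

Let $\alpha'$ be another minimizer of $\F$. We expand $\G$ as in Eq.~\eqref{tangent}, and use Eqs.~\eqref{relax} and \eqref{pos}. This shows that $\alpha'\alpha'^\dagger=(p^2+|\beta|^2)\openone$ and that the entries of $\alpha'$ are zero modes.

The squared moduli of zero modes from different channels are linearly independent. Indeed, a real odd $\Phi$ has a zero on the circle, whereas an interlayer $\Phi$ is close to a multiple of $u$ and has none. Hence $\alpha'_{\sigma\sigma}=z_\sigma p$ and $\alpha'_{\uparrow\downarrow}=z\beta$, with factors of modulus one. If both orders are present, orthogonality of the rows requires $z^2=z_\uparrow z_\downarrow$. This is a gauge transformation, which proves (a) and (b).

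\subsection{Phase boundaries}
Let $\Lambda_\parallel=\Lambda_\perp$. Let $\psi_j$ be the pure minimizer in channel $j$, with the gap $\Delta_j=2E_j\psi_j$ and $n_j=\langle|\Delta_j|^2\rangle$. Equation~\eqref{shape} gives $\zeta=\ln(n_\perp/n_\parallel)+o(1)$. For uniformly bounded and uniformly Lipschitz functions $H$,
\begin{equation}\label{log}
\int_\bk H\Big(\frac1{E_j}-\frac1E\Big)=\Big\langle H\ln\frac{|\bD|^2}{|\Delta_j|^2}\Big\rangle+o(1).
\end{equation}
To see this, note that the region $|\xi|>g$ contributes $o(1)$, since the gaps are exponentially small. In the region $|\xi|<g$, we replace $H$ and the gaps by their values on the circle, again with an error $o(1)$, and integrate over $\xi$.

Suppose that the full minimizer has a nonzero gap $\Phi$ in channel $j$. The two gap equations and the hermiticity of $V_j$ give the exact identity
\[
\int_\bk\bar\Delta_j\Phi\Big(\frac1{E_j}-\frac1E\Big)=0 .
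\]
After normalization, $\Delta_j$ and $\Phi$ tend to the same eigenfunction by Step 4. Equation~\eqref{log} and Step 3 yield
\begin{equation}\label{KKT}
\ln\frac n{n_\parallel}\to S(P|R_t)\quad\text{if }p\not\equiv0,\qquad
\ln\frac n{n_\perp}\to S(Q|R_t)\quad\text{if }\beta\not\equiv0 .
\end{equation}
If both orders are present, subtraction gives $\zeta_0=Z(t)$, and Eq.~\eqref{profiles} follows. Outside the closed interval $[Z(0),Z(1)]$ the minimizer must therefore be pure, and the sign of $\zeta$ selects the channel.

It remains to exclude pure minimizers inside the window \eqref{window}. Suppose that $\beta\equiv0$, so that $E=E_\parallel$. Put $\chi=\Delta_\perp/2E-\psi_\perp$. As $\zeta$ is bounded, the calculation in Eq.~\eqref{log} gives $\|\chi\|_1^2\le Cn_\perp$. We test Eq.~\eqref{pos} with $\psi_\perp+\chi$. This is allowed after truncation, since the function is integrable and the kernel is bounded. Using $gV_\perp\psi_\perp=-\Delta_\perp$, we find
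\[
0\le-(\chi,\Delta_\perp)+g(\chi,V_\perp\chi)=\tfrac12n_\perp[-\zeta_0-S(Q|P)+o(1)] .
\]
Thus $\zeta_0\le-S(Q|P)$. Exchanging the channels shows that $p\equiv0$ implies $\zeta_0\ge S(P|Q)$. This proves (c).

Finally, fix $\theta$, and let the eigenvalues cross at $\lambda_0\le1$. The energy bounds of Step 2 require only $\Lambda_j>0$, and they give $g\zeta\to2/\Lambda_\parallel-2/\Lambda_\perp$ for $\lambda$ near $\lambda_0$. Hence $\lambda_*\to\lambda_0$.

The function $\F_\perp(\lambda)$ is locally Lipschitz, with the derivative $g(\psi_\perp,\partial_\lambda V_\perp\,\psi_\perp)$ almost everywhere. By the weak convergence in Step 3, this equals $-n_\perp[\partial_\lambda\Lambda_\perp+o(1)]/g\Lambda^2$ as $g\to0$ and $\lambda\to\lambda_0$. Dividing by $\F_\perp$ gives
\[
\partial_\lambda\zeta=\frac{2\,\partial_\lambda\Lambda_\perp+o(1)}{g\Lambda^2}.
\]
Integration from $\lambda_*$, where $\zeta=0$, gives Eq.~\eqref{edges}.

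\end{document}
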